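\documentclass[12pt,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ee}{\mathbf{e}}
\begin{document}

\title{Monte Carlo moves: the slow side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo moves are usually tuned by looking at a single step. The accuracy of a simulation, however, is limited by its slowest mode. This paper derives the relaxation time of the Metropolis algorithm for a large system of hard rods, with its exact prefactor, at any density and for any step distribution that includes a uniform component of small steps. For uniform trial moves, the optimal acceptance is 28.6\,\%, which turns an estimate by Frenkel into a theorem. But uniform moves are not optimal. Over all step distributions, the optimal acceptance is $e^{-2}\approx 13.5$\,\%, and relaxation is then 1.39 times faster. Every choice with 50\,\% acceptance is at least 1.67 times slower than the best.
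\end{abstract}
\maketitle

\section{Introduction and earlier work}
Among the myths listed in Frenkel's {\em Simulations: the dark side}~\cite{Frenkel} is the rule that half of all trial moves should be accepted. His counterexample is a hard particle in a one-dimensional ideal gas. With uniform trial moves, its mean-squared displacement in {\em one} step is largest at an acceptance of about 28\,\%. The example ignores the correlations between successive moves, and it considers only one shape of step distribution.

I will remove both restrictions, and answer three questions:
\begin{enumerate}
\item How long does a one-dimensional hard-core fluid take to relax?
\item When does the one-step displacement predict that time \ldots\ and when does it not?
\item Which trial moves are best?
\end{enumerate}

Let me first summarise what is known. The optimal acceptances of 23.4\,\% for smooth distributions~\cite{RGG} and of $e^{-2}$ for discontinuous ones~\cite{NRY} were derived for independent coordinates that are moved simultaneously by tiny amounts. They maximise the speed of a limiting diffusion. The true relaxation rate has been optimised by Chepelianskii {\em et al.}~\cite{Chep} and Patr\'on {\em et al.}~\cite{Patron}, mainly for a single confined particle. There, the optimum is set by a competition between diffusive modes and modes of quite different origin, such as those localised on configurations where most moves are rejected. Hence, a one-step argument cannot be trusted without proof.

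For hard particles, Diaconis, Lebeau and Michel~\cite{DLM} treated a fixed number of discs in the limit of small steps. Caputo, Labb\'e and Lacoin~\cite{CLL} solved the rejection-free heat-bath dynamics of hard rods, for which a density wave is an exact eigenmode (see Ref.~\cite{CQS} for recent extensions). This property is lost in the Metropolis algorithm, which Kapfer and Krauth studied numerically~\cite{KK}. For related models with rates that can become arbitrarily slow, Morris~\cite{Morris} and Sasada~\cite{Sasada} obtained the relaxation time up to a constant factor. To choose a step distribution, we need precisely that factor. I know of no earlier derivation of it for Metropolis sampling of a continuum fluid with finite steps.

No simulations are reported here. All numbers follow from closed expressions.

\section{Hard rods: what to optimise and why}
\subsection{The model}
Consider $N$ hard rods with periodic boundary conditions, or $N-1$ rods between two hard walls ($N\ge3$). In both cases there are $N$ gaps, $x=(x_1,\ldots,x_N)$. The rod lengths are irrelevant: they may differ, and may be zero. I use the mean gap as the unit of length. In physical units it equals $k_BT/P$ for a large system at pressure $P$, and it corresponds to $1/\rho$ in Ref.~\cite{Frenkel}. In equilibrium, $x$ is uniform on $\Sigma(N,N)$, where
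\[
\Sigma(n,S)=\{x\in[0,\infty)^n:\ x_1+\cdots+x_n=S\}\;.
\]
I write $\av{g}$ for the average of $g$, $\av{g;\Omega}$ for the average of $g$ times the indicator of an event $\Omega$, and $\|g\|^2=\av{g^2}$.

In a trial move, a randomly chosen rod is displaced by $\pm a$. Both signs are equally likely, and $a$ is drawn from a distribution $\nu$ that does not depend on the configuration. The move is rejected if it makes a gap negative. Rods therefore keep their order, as in Ref.~\cite{KK}. For rods of length $\sigma$ and $a<2\sigma$, this is just the usual overlap test. Time is measured in sweeps of one trial move per rod.

A move of length $a$ is accepted with probability $(1-a/N)_+^{N-1}$, where $t_+=\max(t,0)$. For large $N$, the acceptance and half the one-step mean-squared displacement are therefore
\begin{equation}\label{eq:AD}
A=\int e^{-a}\,\nu(da)\;,\qquad D=\frac12\int a^2e^{-a}\,\nu(da)\;.
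\end{equation}

\subsection{The slowest observable}
An observable is any square-integrable function $f$ of the labelled gaps. Rigid translation of a periodic system is thus ignored. The initial decay rate of the autocovariance of $f$ is the Dirichlet form
\begin{equation}\label{eq:E}
\cE(f)=\int\cE_a(f)\,\nu(da)\;,\qquad
\cE_a(f)=\frac12\sum_{i}\left\langle\theta_i\,\big(f(x-a\ee_i+a\ee_{i+1})-f(x)\big)^2\right\rangle .
\end{equation}
Here $\ee_i$ is a unit vector, and $\theta_i$ equals 1 if $x_i\ge a$ and 0 otherwise. The sum runs over the rods, rod $i$ being the one between gaps $i$ and $i+1$. The relaxation time (the inverse spectral gap) is
\begin{equation}\label{eq:tau}
\tau_N=\sup_f\frac{\Var f}{\cE(f)}\;.
\end{equation}
Up to half a trial move, this is also the largest integrated autocorrelation time of any observable. It therefore fixes the worst-case statistical error of a long run.

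\subsection{The result}
Let $q_N=2\pi/N$ for periodic boundaries and $q_N=\pi/N$ for walls. I will prove the following.

{\em Suppose that $\nu$ is independent of $N$ and that, for some $\kappa>0$ and $b>0$,}
\begin{equation}\label{eq:small}
\nu(da)\ge\kappa\,da\quad\mbox{on }(0,b)\;.
\end{equation}
{\em Then}
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{1}{q_N^2\,\tau_N}=D=\frac12\int a^2e^{-a}\,\nu(da)\;.
\end{equation}

Uniform, Gaussian and exponential steps satisfy Eq.~(\ref{eq:small}). So does any distribution to which an arbitrarily small fraction of such steps has been added.

\subsection{The easy half}
Consider the density wave $f=\sum_i\phi_ix_i$, with $\phi_i=\cos\big(q_N(i-\frac12)\big)$. The covariance of $x_i$ and $x_j$ is $(N\delta_{ij}-1)/(N+1)$. Moreover, $\sum_i\phi_i=0$, and the sum of $(\phi_{i+1}-\phi_i)^2$ over the rods is $2(1-\cos q_N)\sum_i\phi_i^2$. Inserting this $f$ in Eq.~(\ref{eq:tau}) gives
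\begin{equation}\label{eq:upper}
\frac1{\tau_N}\le\frac{N+1}{N}\,(1-\cos q_N)\int a^2\Big(1-\frac aN\Big)_+^{N-1}\nu(da)=q_N^2\,\big(D+o(1)\big)\;.
\end{equation}
This holds for {\em every} $\nu$. The error is uniform in $\nu$, because the integrand converges uniformly on bounded intervals and is at most $a^2e^{-a/2}$.

\section{An answer that looks obvious\ldots but needs a proof}
There is a familiar reason to expect Eq.~(\ref{eq:main}). The mean flow of free length from gap $i$ to gap $i+1$ is $h(x_i)-h(x_{i+1})$, with $h(x)=\frac12\int_{a\le x}a\,\nu(da)$. For such `gradient' currents, the Green--Kubo formula has no memory term~\cite{Spohn}.

But that argument concerns small density waves only. Compressed regions are almost jammed, and large voids can only be emptied in many steps. We must show that neither of these, nor anything else, produces a slower mode.

\subsection{Some bookkeeping}
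It is convenient to take the transferred length $a$ out of the system, and then ask where it can be put back. This device is standard for zero-range processes (see, e.g., Ref.~\cite{HS}). For a system on $\Sigma(n,S)$, let $[G]_a$ denote the integral of $G(y)$ over $\Sigma(n,S-a)$, divided by the volume of $\Sigma(n,S)$. As translations preserve volume,
\begin{equation}\label{eq:shift}
[\,g(y+a\ee_i)\,]_a=\av{g\,\theta_i}\;.
\end{equation}
Define
\[
v_i(y)=f(y+a\ee_i)\;,\qquad W(y)=\sum_{i=1}^{n-1}(v_{i+1}-v_i)^2\;.
\]
The Cauchy--Schwarz inequality gives, for all $i$ and $j$,
\begin{equation}\label{eq:path}
(v_i-v_j)^2\le nW\;.
\end{equation}
For the full system, $\cE_a=\frac12\sum_i[(v_{i+1}-v_i)^2]_a$, with the sum over the rods. In particular, $[W]_a\le2\cE_a$.

I take $b\le1/8$, without loss of generality. The symbol $C$ denotes constants that do not depend on the system size.

\subsection{A crude bound}
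I first show that, if $n\ge2$ and $n/2\le S\le2n$, every $f$ on $\Sigma(n,S)$ satisfies
\begin{equation}\label{eq:crude}
\Var f\le Cn^2\,\cW\;,\qquad\cW\equiv\int_0^b[W]_a\,da\;,
\end{equation}
where $C$ depends only on $b$.

Let $\Var_{ij}f$ be the variance of $f$ when all gaps except $i$ and $j$ are held fixed. Caputo (Ref.~\cite{Caputo}, Sec.~2.2) proved that, for any $n\ge2$ and $S>0$,
\begin{equation}\label{eq:Caputo}
\Var f\le\frac3{n+1}\sum_{i<j}\av{\Var_{ij}f}\;.
\end{equation}
I split each term according to the value of $s=x_i+x_j$.

\subsubsection{{\em Pairs with room}}
Suppose that $s\ge b/2$, and let $\varphi(t)$ be the value of $f$ at $x_i=t$, $x_j=s-t$. Divide $(0,s)$ into $J=\lceil2s/b\rceil$ cells of equal width $w$, so that $b/4\le w\le b/2$. Let $\varphi_p$ be the mean of $\varphi$ in cell $p$ and $\bar\varphi$ its overall mean. Then
\[
\int_0^s(\varphi-\bar\varphi)^2dt=\frac1w\iint_{\substack{t<t'\\ \text{same cell}}}\big(\varphi(t')-\varphi(t)\big)^2dt\,dt'+w\sum_{p=1}^J(\varphi_p-\bar\varphi)^2\;.
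\]
The last sum is a quadratic form in the differences $\varphi_{p+1}-\varphi_p$. Its matrix, $\min(p,p')\big(J-\max(p,p')\big)/J$, has non-negative entries and row sums $p(J-p)/2$. Hence
\[
\sum_{p=1}^J(\varphi_p-\bar\varphi)^2\le\frac12\sum_{p=1}^{J-1}p(J-p)(\varphi_{p+1}-\varphi_p)^2\;.
\]
Now $(\varphi_{p+1}-\varphi_p)^2$ is at most the mean of $(\varphi(t')-\varphi(t))^2$ over $t$ in cell $p$ and $t'$ in cell $p+1$. For such points, $p\le1+t/w$ and $J-p\le1+(s-t')/w$. It follows that
\[
\int_0^s(\varphi-\bar\varphi)^2dt\le C\iint_{0<t'-t<b}(1+t)(1+s-t')\big(\varphi(t')-\varphi(t)\big)^2dt\,dt'\;.
\]
Substitute $a=t'-t$, $y_i=t$ and $y_j=s-t'$, and integrate over the other gaps:
\[
\av{\Var_{ij}f;\,s\ge b/2}\le C\int_0^b\big[(1+y_i)(1+y_j)(v_i-v_j)^2\big]_a\,da\;.
\]
The weights $(1+y_i)(1+y_j)$ sum to at most $(n+S)^2\le9n^2$, however large the individual voids. By Eq.~(\ref{eq:path}), these pairs contribute at most $Cn^2\cW$ to Eq.~(\ref{eq:Caputo}).

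\subsubsection{{\em Pairs without room}}
If $s<b/2$, we borrow space from a third gap. The gaps with $x_k\ge2b$ have a total length of at least $S-2bn\ge n/4$. Select one of them with probability proportional to $x_k$. That probability is at most $4x_k/n$.

Next, draw $t$ and $t'$ independently and uniformly from $(b/2,b)$. Enlarge gap $i$ to $t$ at the expense of gap $k$, and call the result $x'$. Then enlarge gap $j$ to $t'$, again at the expense of gap $k$, and call the result $x''$. Neither $x''$ nor the selection probabilities depend on how $s$ was divided between $i$ and $j$. Since a variance is the smallest mean-squared deviation from a constant, $\av{\Var_{ij}f;\,s<b/2}$ is at most the average, restricted to $s<b/2$, of
\[
2\big(f(x)-f(x')\big)^2+2\big(f(x')-f(x'')\big)^2\;.
\]
In the first term, put $a=t-x_i$ and $y=x-a\ee_k$. The difference becomes $v_k-v_i$.

In the second term, put $a=t'-x_j$ and $y=x'-a\ee_k$. The difference becomes $v_k-v_j$. With gap $k$ as the dependent coordinate, the map $(x,t,t')\mapsto(y,a,x_i)$ has unit Jacobian, and the spare variable $x_i$ ranges over an interval of length at most $b/2$.

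In both terms, $0<a<b$ and $x_k\le y_k+2b$. Therefore
\[
\av{\Var_{ij}f;\,s<b/2}\le\frac Cn\sum_k\int_0^b\big[(1+y_k)\big((v_k-v_i)^2+(v_k-v_j)^2\big)\big]_a\,da\le Cn\cW\;.
\]
These pairs also contribute at most $Cn^2\cW$ to Eq.~(\ref{eq:Caputo}), which proves Eq.~(\ref{eq:crude}).

\subsection{Slow modes cannot hide in rare configurations}
In the rest of this section, $f=f_N$ is any sequence of observables of the full system such that, for some fixed $K$,
\begin{equation}\label{eq:slow}
\av{f}=0\;,\qquad\|f\|=1\;,\qquad\cE(f)\le K/N^2\;.
\end{equation}
Constants may now depend on $K$, $\kappa$ and $b$.

Define $X_l=(x_1+\cdots+x_l-l)/N$, and let $\Omega_\eta$ be the event that $|X_l|>\eta$ for some $l$. This event is rare. That is not enough, since $f$ might be concentrated on it. What we need is
\begin{equation}\label{eq:tight}
\av{f^2;\Omega_\eta}\to0\quad\mbox{for every }\eta>0\;.
\end{equation}

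Fix $\alpha\in(0,b)$. By Eqs.~(\ref{eq:small}) and (\ref{eq:slow}), there is for each $N$ an $a\in(\alpha/2,\alpha)$ with $\cE_a(f)\le2K/(\kappa\alpha N^2)$. Let $z_i(x)=\lfloor x_i/a\rfloor$ and $\omega_{ij}=(z_i+1)(z_j+1)$. For given $l$, consider
\[
Y=\frac a{N^2}\sum_{i\le l<j}\big[\,\omega_{ij}(y)\,X_l(y)\,(v_i^2-v_j^2)\,\big]_a\;.
\]
I estimate $Y$ in two ways. The constants $C_\alpha$ may depend on $\alpha$, but not on $l$.

First, $\sum_i(z_i+1)\le N(1+1/a)$. Equations (\ref{eq:path}) and (\ref{eq:shift}) then give
\begin{align*}
\sum_{i\le l<j}[\omega_{ij}(v_i-v_j)^2]_a&\le C_\alpha N^3\cE_a(f)\le C_\alpha N\;,\\
\sum_{i\le l<j}[\omega_{ij}(v_i+v_j)^2]_a&\le2\sum_{i\le l<j}\left\langle f^2\big(z_i(z_j+1)+(z_i+1)z_j\big)\right\rangle\le C_\alpha N^2\;.
\end{align*}
As $|X_l|\le1$, the Cauchy--Schwarz inequality yields $|Y|\le C_\alpha N^{-1/2}$.

Second, we can evaluate $Y$ with Eq.~(\ref{eq:shift}), using $z_i\theta_i=z_i$:
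\[
Y=\frac a{N^2}\sum_{i\le l<j}\left\langle f^2\Big(z_i(z_j+1)\big(X_l-\tfrac aN\big)-(z_i+1)z_jX_l\Big)\right\rangle .
\]
The term containing $a/N$ is at most $C_\alpha/N$ in magnitude. In the remainder, the products $z_iz_j$ cancel, leaving $X_l(z_i-z_j)$. Now $a(z_i-z_j)$ differs from $x_i-x_j$ by at most $a$, there are at most $N^2/4$ pairs, and
\[
\sum_{i\le l<j}(x_i-x_j)=N^2X_l\;.
\]
Comparing the two estimates, we find
\[
\av{f^2X_l^2}\le\alpha/4+C_\alpha N^{-1/2}\;.
\]
Since $\alpha$ is arbitrary, $\max_l\av{f^2X_l^2}\to0$.

Finally, choose a grid of $O(1/\eta)$ values of $l$, including $0$ and $N$, with spacing at most $\eta N/2$. Because $X_l+l/N$ increases with $l$, the event $\Omega_\eta$ implies that $|X_l|>\eta/2$ at some grid point. Hence $\av{f^2;\Omega_\eta}\le C\eta^{-3}\max_l\av{f^2X_l^2}$, which proves Eq.~(\ref{eq:tight}).

\subsection{Slow modes are coarse}
Fix $\epsilon\in(0,1/4)$ and let $\ell=\lfloor\epsilon N\rfloor$. Divide the gaps $1,\ldots,N$ into consecutive blocks, each containing between $\ell$ and $3\ell$ gaps. Let $\hat f$ be the conditional average of $f$, given the total length of each block. Then
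\begin{equation}\label{eq:coarse}
\|f-\hat f\|^2\le C\epsilon^2+o(1)\;,
\end{equation}
with $C$ independent of $\epsilon$.

To see this, note that $\|f-\hat f\|^2$ is the average of the conditional variance of $f$. Suppose first that some block has a mean gap outside $[\frac12,2]$. For large $N$, this implies $\Omega_{\epsilon/5}$. Such block lengths contribute at most $\av{f^2;\Omega_{\epsilon/5}}=o(1)$.

Otherwise, Eq.~(\ref{eq:crude}) applies to every block. Given their lengths, the blocks are independent and uniform on their simplices. For independent variables, the variance is at most the sum of the mean variances with respect to each variable separately (the Efron--Stein inequality~\cite{ES}). After averaging, each rod inside a block supplies its own term of Eq.~(\ref{eq:E}). The total is at most $C\ell^2\int_0^b\cE_a(f)\,da\le C\epsilon^2$, as claimed.

\subsection{One gap at a time}
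I now reveal the gaps one by one, as in the martingale method of Lu and Yau~\cite{LY}. Let $\av{\cdot}_i$ denote the average at fixed $x_1,\ldots,x_i$. The increments $d_i=\av{f}_i-\av{f}_{i-1}$, with $1\le i<N$, are orthogonal, and $\sum_i\|d_i\|^2=1$.

Under $\av{\cdot}_{i-1}$, the remaining $n=N-i+1$ gaps are uniform on a simplex. Their mean is
\begin{equation}\label{eq:u}
u_i=1-NX_{i-1}/n\;.
\end{equation}
Split each increment into a linear part and a remainder:
\[
d_i=c_i\,(x_i-u_i)+r_i\;,\qquad\av{r_i}_{i-1}=\av{r_ix_i}_{i-1}=0\;,
\]
where $c_i$ depends only on $x_1,\ldots,x_{i-1}$. The maps $\Pi_i:f\mapsto r_i$ are mutually orthogonal projections.

\subsubsection{{\em The non-linear parts vanish}}
I claim that
\begin{equation}\label{eq:linear}
\sum_i\|r_i\|^2\to0\;.
\end{equation}

Fix $x_1,\ldots,x_{i-1}$, and let $T=x_i+\cdots+x_{i+m-1}$, with $2\le m<n$. The ratio $x_i/T$ is independent of $T$ and has a Beta$(1,m-1)$ distribution. The average of $x_i^k$ at fixed $T$ is therefore $T^k/\binom{m+k-1}{k}$. Conversely, $T=x_i+(nu_i-x_i)\beta$, where $\beta\in[0,1]$ is independent of $x_i$. The average of $T^k$ at fixed $x_i$ is therefore a polynomial of degree $k$, with leading coefficient between 0 and 1.

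Consider the operator that averages a function of $x_i$ first at fixed $T$ and then at fixed $x_i$. It is self-adjoint and does not raise the degree of a polynomial. As for the similar operator in Ref.~\cite{Caputo}, the orthogonal polynomials in $x_i$ thus form a complete set of eigenfunctions. The eigenvalues of degree $k\ge2$ are at most $1/\binom{m+1}{2}\le2/m^2$.

Hence, if $\psi(x_i)$ is normalised and orthogonal to $1$ and $x_i$, its average at fixed $T$ has squared norm at most $2/m^2$. By the Cauchy--Schwarz inequality, any function $g$ of $T$ and $x_1,\ldots,x_{i-1}$ then satisfies
\begin{equation}\label{eq:poly}
\|\Pi_ig\|^2\le\frac{2}{m^2}\,\|g\|^2\;.
\end{equation}

Now take a division into blocks. For a block $B=\{j+1,\ldots,j'\}$, put $g_B=\av{\hat f}_{j'}-\av{\hat f}_j$. These functions are orthogonal, so $\sum_B\|g_B\|^2\le1$. For the last block $g_B=0$, since its length is fixed by the others. For $i\in B$ we have $\Pi_i\hat f=\Pi_ig_B$, and $g_B$ depends on $x_i,\ldots,x_{j'}$ only through their sum.

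Call $i$ {\em well placed} if it lies in the last block, or if at least $\ell$ gaps of its own block follow it. By Eq.~(\ref{eq:poly}), the sum of $\|\Pi_i\hat f\|^2$ over the well-placed $i$ is at most $3\ell\cdot2/\ell^2=6/\ell$. Therefore
\[
\sum_{i\ \text{well placed}}\|r_i\|^2\le2\|f-\hat f\|^2+12/\ell\;.
\]

Two divisions suffice to cover all $i$. Consider cuts after gaps $p\ell$, with $1\le p<\lfloor N/\ell\rfloor$. Use the even $p$ for one division and the odd $p$ for the other. Every $i$ is well placed in at least one of them. Equation~(\ref{eq:coarse}) then gives $\limsup\sum_i\|r_i\|^2\le C\epsilon^2$. The left-hand side does not depend on $\epsilon$, so Eq.~(\ref{eq:linear}) follows.

\subsubsection{{\em The linear parts carry the variance}}
Fix $\epsilon$ again. The last $\ell$ increments matter little. Indeed, $\hat f$ is determined by $x_1,\ldots,x_{N-\ell}$, so
\[
\sum_{i>N-\ell}\|d_i\|^2=\|f-\av{f}_{N-\ell}\|^2\le\|f-\hat f\|^2\le C\epsilon^2+o(1)\;.
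\]

For $i\le N-\ell$ we have $n>\epsilon N$. Let $G_i$ be the event $|u_i-1|\le\eta$, and let $I$ be the first $i\le N-\ell$ for which it fails, if there is one. The event $I=j$ is determined by $x_1,\ldots,x_{j-1}$, and by Eq.~(\ref{eq:u}) it implies $\Omega_{\eta\epsilon}$. Hence
\[
\sum_{i\le N-\ell}\av{d_i^2;\,\text{not }G_i}\le\sum_{j\le N-\ell}\ \sum_{i\ge j}\av{d_i^2;\,I=j}\le\sum_{j\le N-\ell}\av{f^2;\,I=j}\le\av{f^2;\Omega_{\eta\epsilon}}\;.
\]
This tends to zero for every fixed $\eta$, and hence also for a sequence $\eta=\eta_N$ that tends to zero sufficiently slowly. I use such a sequence from now on.

On $G_i$, the conditional variance of $x_i$ is $u_i^2(n-1)/(n+1)=1+o(1)$, uniformly. Define $\tilde c_i=c_i$ if $i\le N-\ell$ and $G_i$ holds, and $\tilde c_i=0$ otherwise. The last two estimates, together with Eq.~(\ref{eq:linear}), show that $Q=\sum_i\|\tilde c_i\|^2$ satisfies
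\begin{equation}\label{eq:Q}
1-C\epsilon^2-o(1)\le Q\le1+o(1)\;.
\end{equation}

\subsection{The prefactor}
Fix any step length $a>0$. The lowest non-zero eigenvalue of the discrete Laplacian on the ring or chain of gaps is $2(1-\cos q_N)$. Let $\bar v_i$ be the mean of $v_i,\ldots,v_N$. Updating a sum of squares one entry at a time gives
\[
\sum_{i=1}^N(v_i-\bar v_1)^2=\sum_{i<N}\frac{N-i+1}{N-i}\,(v_i-\bar v_i)^2\;.
\]
Applying both facts at each $y$, we obtain
\begin{equation}\label{eq:Lap}
\cE_a(f)\ge(1-\cos q_N)\sum_{i<N}\big[(v_i-\bar v_i)^2\big]_a\;.
\end{equation}

I bound the right-hand side by projecting on the $\tilde c_i$. As $\tilde c_i$ depends only on the first $i-1$ gaps, it is unchanged when $a$ is added to a gap $j\ge i$. Let $\bar\theta_i$ be the mean of $\theta_i,\ldots,\theta_N$. Equation~(\ref{eq:shift}) gives
\begin{equation}\label{eq:project}
[\tilde c_i^{\,2}]_a=\av{\tilde c_i^{\,2}\theta_i}\;,\qquad[\tilde c_i(v_i-\bar v_i)]_a=\av{\tilde c_i\,f\,(\theta_i-\bar\theta_i)}\;.
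\end{equation}
Write $\Cov_{i-1}$ for covariances under $\av{\cdot}_{i-1}$. Integration over the simplex yields
\[
p_i\equiv\av{\theta_i}_{i-1}=\Big(1-\frac a{nu_i}\Big)_+^{n-1}\;,\qquad\Cov_{i-1}(x_i,\theta_i)=a\,p_i\Big(1-\frac1n\Big)\;.
\]
Where $\tilde c_i\ne0$, these tend uniformly to $e^{-a}$ and $ae^{-a}$. Since $\theta_i$ and $\bar\theta_i$ have the same conditional mean,
\begin{equation}\label{eq:split}
\av{f(\theta_i-\bar\theta_i)}_{i-1}=c_i\Cov_{i-1}(x_i,\theta_i)+\zeta_i\;,\qquad
\zeta_i=\av{r_i\theta_i}_{i-1}-\Cov_{i-1}(f,\bar\theta_i)\;.
\end{equation}

The last covariance equals $\sum_{j\ge i}\av{d_j\bar\theta_i}_{i-1}$, so it involves all later increments. However, their linear parts drop out exactly. The reason is that $\bar\theta_i$ is symmetric in $x_j,\ldots,x_N$, while $\sum_{k\ge j}(x_k-u_j)=0$. Therefore $\av{(x_j-u_j)\bar\theta_i}_{j-1}=0$, and
\[
\Cov_{i-1}(f,\bar\theta_i)=\Cov_{i-1}\Big(\sum_{j\ge i}r_j,\ \bar\theta_i\Big)\;.
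\]
Different $\theta_j$ have non-positive covariances, because $(1-2t)_+\le(1-t)_+^2$ with $t=a/(nu_i)$. The conditional variance of $\bar\theta_i$ is thus at most $1/n\le1/\ell$. By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:linear}),
\[
\sum_{i\le N-\ell}\|\zeta_i\|^2\le2\Big(1+\frac N\ell\Big)\sum_j\|r_j\|^2\to0\;.
\]

Equations~(\ref{eq:Q}), (\ref{eq:project}) and (\ref{eq:split}) now give
\[
\sum_i[\tilde c_i^{\,2}]_a=e^{-a}Q+o(1)\;,\qquad\sum_i[\tilde c_i(v_i-\bar v_i)]_a=ae^{-a}Q+o(1)\;.
\]
Using $(v_i-\bar v_i)^2\ge2a\tilde c_i(v_i-\bar v_i)-a^2\tilde c_i^{\,2}$, we see that the sum in Eq.~(\ref{eq:Lap}) is at least $a^2e^{-a}Q-o(1)$. Letting first $N\to\infty$ and then $\epsilon\to0$,
\[
\liminf_{N\to\infty}\frac{\cE_a(f_N)}{q_N^2}\ge\frac12a^2e^{-a}\quad\mbox{for every }a>0\;.
\]
Integration over $\nu$, with Fatou's lemma, gives $\liminf\cE(f_N)/q_N^2\ge D$.

To finish, choose centred, normalised $f_N$ with $\cE(f_N)\le1/\tau_N+N^{-3}$. By Eq.~(\ref{eq:upper}), this sequence satisfies Eq.~(\ref{eq:slow}). Hence $\liminf1/(q_N^2\tau_N)\ge D$. Together with Eq.~(\ref{eq:upper}), this completes the proof of Eq.~(\ref{eq:main}).

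\section{Rules of thumb revisited}
A simulator optimises at finite $N$, whereas Eq.~(\ref{eq:main}) takes $N\to\infty$ first. The order does not matter. Suppose that $\nu_N$ minimises $\tau_N$ within some class of step distributions, up to a factor $1+o(1)$. Apply the uniform bound of Eq.~(\ref{eq:upper}) to $\nu_N$, and Eq.~(\ref{eq:main}) to any fixed $\nu$ in the class that obeys Eq.~(\ref{eq:small}). Then
\begin{equation}\label{eq:order}
\liminf_{N\to\infty}D(\nu_N)\ge D(\nu)\;.
\end{equation}
With this in hand, I consider three common beliefs. The numbers are collected in Table~\ref{tab}.

\subsection{`The best acceptance is 28\,\%'}
This is true for uniform moves. For displacements in $(-\Delta,\Delta)$,
\[
D(\Delta)=\frac{1-e^{-\Delta}(1+\Delta+\Delta^2/2)}{\Delta}\;,\qquad A(\Delta)=\frac{1-e^{-\Delta}}\Delta\;.
\]
The function $2D(\Delta)$ is the one-step displacement of Ref.~\cite{Frenkel}. We now know that it determines the slowest relaxation of the whole fluid.

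The derivative of $D$ has the sign of $\Delta^3e^{-\Delta}-\int_0^\Delta a^2e^{-a}da$. That expression starts at zero, increases until $\Delta=2$, and then decreases to $-2$. There is thus a single maximum, at the positive root of
\begin{equation}
e^\Delta=1+\Delta+\Delta^2/2+\Delta^3/2\;.
\end{equation}
The root is $\Delta^*\approx3.384$, where $A\approx0.2855$. By Eq.~(\ref{eq:order}), the optimal acceptance at finite $N$ converges to this value.

Gaussian moves do not help. Any symmetric step density that decreases away from zero is a mixture of uniform ones, and $D$ is linear in $\nu$. No such density can exceed $D(\Delta^*)$.

Other distributions can. Since $a^2e^{-a}$ has its only maximum at $a=2$, we always have $D\le2e^{-2}$. We approach this value, without violating Eq.~(\ref{eq:small}), by using steps of length 2 with a small admixture of uniform ones. Equations~(\ref{eq:main}) and (\ref{eq:upper}) therefore give
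\begin{equation}\label{eq:best}
\lim_{N\to\infty}\ q_N^2\,\inf_\nu\tau_N=\frac{e^2}2\;,
\end{equation}
where the infimum is over {\em all} step distributions. By Eq.~(\ref{eq:order}), any optimal sequence $\nu_N$ concentrates at $a=2$, which is $2k_BT/P$ in physical units. Its acceptance tends to $e^{-2}\approx13.5$\,\%.

Two-peaked proposals have been advocated before in other settings~\cite{Yang,Patron}. The number $e^{-2}$ is the same as in Ref.~\cite{NRY}, where a function of the form $a^2e^{-a}$ is also maximised. Here it is the optimum of the spectral gap of an interacting system, with no restriction on the shape of $\nu$.

\begin{table}[ht]
\caption{Acceptance $A$, prefactor $D$ and relaxation time relative to the optimum of Eq.~(\ref{eq:best}), for $N\to\infty$. Lengths are in units of the mean gap.}
\label{tab}
\begin{tabular}{lccc}
\hline
Trial moves & $A$ & $D$ & $\tau/\tau_{\min}$\\
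\hline
Uniform, $\Delta=1.594$ & 50\,\% & 0.135 & 2.01\\
Any distribution tuned to 50\,\% & 50\,\% & $\le0.162$ & $\ge1.67$\\
Uniform, $\Delta=3.384$ & 28.6\,\% & 0.194 & 1.39\\
90\,\% of length 2, 10\,\% uniform with $\Delta=3.384$ & 15.0\,\% & 0.263 & 1.03\\
Optimal limit & 13.5\,\% & 0.271 & 1\\
\hline
\end{tabular}
\end{table}

\subsection{`With well-chosen moves, 50\,\% will do'}
It will not. Comparing the integrands in Eq.~(\ref{eq:AD}), we have for every $\nu$
\begin{equation}
D\le\frac{1-A}{2}\,\max_{a>0}\frac{a^2}{e^a-1}\approx0.3238\,(1-A)\;.
\end{equation}
The maximum occurs where $a=2(1-e^{-a})$, at $a\approx1.594$. At $A=1/2$, the relaxation time of a large system is thus at least 1.67 times the optimum, whatever the shape of the step distribution. With uniform moves, the loss is a factor of two.

\subsection{`Just maximise the mean-squared displacement'}
Under Eq.~(\ref{eq:small}), this is correct for large $N$. Without small steps, it can fail completely. Take $a$ uniform between 1.9 and 2.1. Then $D$ is within 0.3\,\% of its maximum. Yet no move is ever accepted from a configuration in which all gaps are smaller than 1.9. These configurations have positive probability, their indicator function has $\cE=0$, and so $\tau_N=\infty$.

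Such configurations are rare in equilibrium, but they include the evenly spaced lattice, which is a natural way to start a simulation. The small steps in the fourth row of Table~\ref{tab} lower the one-step displacement by 3\,\%, and make the relaxation time finite.

\subsection{What is left\ldots}
Three limitations should be kept in mind:
\begin{enumerate}
\item Equation~(\ref{eq:main}) is asymptotic. I have not estimated the finite-size correction, which cannot be uniform as the fraction of small steps tends to zero.
\item The result concerns the relaxation time of reversible single-particle moves. Equilibration from the worst initial state is a different problem, and irreversible algorithms can be much faster~\cite{KK}.
\item The proof uses the geometry of one dimension. For discs and spheres I know of no reason for the memory term to vanish, and I make no claim that 13.5\,\% or 28.6\,\% carries over.
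\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Frenkel} D. Frenkel, Eur. Phys. J. Plus {\bf 128}, 10 (2013); arXiv:1211.4440.
\bibitem{RGG} G. O. Roberts, A. Gelman and W. R. Gilks, Ann. Appl. Probab. {\bf 7}, 110 (1997).
\bibitem{NRY} P. Neal, G. Roberts and W. K. Yuen, Ann. Appl. Probab. {\bf 22}, 1880 (2012); arXiv:1210.5090.
\bibitem{Chep} A. D. Chepelianskii, S. N. Majumdar, H. Schawe and E. Trizac, {\em Metropolis Monte Carlo sampling: convergence, localization transition and optimality}, arXiv:2207.10488.
\bibitem{Patron} A. Patr\'on, A. D. Chepelianskii, A. Prados and E. Trizac, {\em On the optimal relaxation rate for the Metropolis algorithm in one dimension}, arXiv:2402.11267.
\bibitem{DLM} P. Diaconis, G. Lebeau and L. Michel, Invent. Math. {\bf 185}, 239 (2011).
\bibitem{CLL} P. Caputo, C. Labb\'e and H. Lacoin, Ann. Probab. {\bf 48}, 2449 (2020).
\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, {\em Aldous' spectral gap phenomena in stochastic exchange models}, arXiv:2609.10450.
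\bibitem{KK} S. C. Kapfer and W. Krauth, Phys. Rev. Lett. {\bf 119}, 240603 (2017); arXiv:1705.06689.
\bibitem{Morris} B. Morris, Ann. Probab. {\bf 34}, 1645 (2006).
\bibitem{Sasada} M. Sasada, Ann. Probab. {\bf 43}, 1663 (2015); arXiv:1305.4066.
\bibitem{Spohn} H. Spohn, {\em Large Scale Dynamics of Interacting Particles} (Springer, Berlin, 1991).
\bibitem{HS} J. Hermon and J. Salez, Ann. Appl. Probab. {\bf 29}, 2217 (2019).
\bibitem{Caputo} P. Caputo, {\em On the spectral gap of the Kac walk and other binary collision processes}, ALEA {\bf 4}, 205 (2008); arXiv:0807.3415.
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981); J. M. Steele, Ann. Statist. {\bf 14}, 753 (1986).
\bibitem{LY} S. L. Lu and H.-T. Yau, Commun. Math. Phys. {\bf 156}, 399 (1993).
\bibitem{Yang} Z. Yang and C. E. Rodr\'iguez, Proc. Natl. Acad. Sci. USA {\bf 110}, 19307 (2013).
\end{thebibliography}

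\end{document}
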